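\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\sx}{{\mathsf x}}
\newcommand{\spn}{{\mathsf p}_n}
\newcommand{\Ztop}{Z^{\mathrm{top}}}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[The OSV Formula for Local Rational Curves]
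{The Ooguri--Strominger--Vafa Formula\\ for Local Rational Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ooguri--Strominger--Vafa conjecture for $\cO(-p)\oplus\cO(p-2)\to\bP^1$,
and its refinement by Aganagic and Schaeffer, express the large $N$ expansion of
$(q,t)$-deformed Yang--Mills theory on the sphere through topological string amplitudes.
At bounded D2-brane potential, we prove that the formula holds to all orders in $1/N$
exactly when $p\geq3$ and the 't~Hooft coupling exceeds $-2p\log\cos(\pi/p)$.
The planar free energies agree for all $p\geq 1$ and all couplings.
\end{abstract}
\maketitle

\section{Introduction}

The partition function of $q$-deformed $U(N)$ Yang--Mills theory on the sphere is the series
\begin{equation}\label{eqn:qYM}
Z_N(\theta)=\sum_{\lambda}(\dim_q\lambda)^2\,q^{pC_2(\lambda)/2}\,e^{\ii\theta|\lambda|},
\qquad q=e^{-\ep}.
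\end{equation}
Here $\lambda$ runs over the irreducible representations of $U(N)$,
$\dim_q$ is the quantum dimension, $C_2$ is the quadratic Casimir, and $p$ is a positive integer.
According to \cite{AOSV}, this series counts, up to an explicit prefactor,
the bound states of $N$ D4-branes with D2- and D0-branes on the Calabi--Yau threefold
$$X_p=\cO(-p)\oplus\cO(p-2)\to\bP^1.$$
The string coupling is $\ep$, and the chemical potential of the D2-branes is $2\pi\theta/\ep$.

Ooguri, Strominger and Vafa (OSV) \cite{OSV} conjectured that such a partition function
is the squared modulus of a topological string partition function, to all orders in $1/N$.
Vafa \cite{Vaf} treated local elliptic curves, and Aganagic, Ooguri, Saulina and Vafa \cite{AOSV}
found the form that the conjecture takes for $X_p$.
As $N\to\infty$ with $T=N\ep$ fixed, (\ref{eqn:qYM}) should become a sum of products
of two open string amplitudes of $X_p$, called chiral blocks.
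The sum runs over an integer flux and two partitions.
Aganagic and Schaeffer \cite{AS} proposed a refined conjecture,
in which Schur functions are replaced by Macdonald functions with $t=q^\beta$.

The derivations in \cite{AOSV,AS} follow Gross and Taylor \cite{GT} and proceed term by term:
one describes $\lambda$ by two Young diagrams and keeps them fixed as $N\to\infty$.
On the torus this procedure has been justified \cite{LM1,LM2,Nov}.
On the sphere the dominant diagrams have order $N^2$ boxes, so it does not determine the asymptotics.
In fact, saddle point computations \cite{ABMS,JM,CCGPSS,KSS} show a phase transition
of Douglas--Kazakov type \cite{DK} for $p\geq3$ at
$$T_*=-2p\log\cos(\pi/p),$$
and none for $p\leq2$.
In \cite{JM,CCGPSS} it is argued that the chiral blocks describe only the phase $T>T_*$.
These computations concern the planar limit and are not rigorous.
For the undeformed theory, the transition was studied rigorously in \cite{LeM,LW}.
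To our knowledge, neither conjecture has been proved as an asymptotic statement for any $X_p$.

We say that $(p,T)$ is at {\em strong coupling} if $p\geq3$ and $T>T_*$.
We will prove the following:

\begin{theorem}\label{thm:Main}
Fix an integer $p\geq1$ and real numbers $\beta,T>0$. Put
$$\ep=\frac{T}{\beta N},\quad q=e^{-\ep},\quad t=q^\beta,\quad
\hbar=\beta\ep^2,\quad Q_*=e^{-(p-2)T/2}.$$
Let $Z_N(\theta)$ be the refined partition function,
and let $\Ztop(Q_+,Q_-)$ be the formal series obtained by gluing two chiral blocks.

{\rm(a)} The expansion in $\ep$ at fixed $T$ has the form
$\hbar\log\Ztop=\sum_{n\geq0}\ep^nF_n(Q_+,Q_-)$.
The series $F_n$ converge near the origin and continue holomorphically
to a common neighborhood of $\{(Q,Q):0\leq Q<Q_*\}$. Moreover,
$$\lim_{N\to\infty}\hbar\log Z_N(0)=\lim_{Q\uparrow Q_*}F_0(Q,Q).$$

{\rm(b)} At strong coupling the $F_n$ continue holomorphically to a neighborhood of $(Q_*,Q_*)$.
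For every $M\geq1$ and every cutoff $m_N$ with $\log N\leq m_N\leq N^{1/3}$,
\begin{equation}\label{eqn:OSV}
\begin{split}
Z_N(\theta)={}&\sum_{|m|\leq m_N}q^{pNm^2/2}e^{\ii N\theta m}\\
&\cdot\exp\left(\frac1\hbar\sum_{n=0}^{M+1}\ep^n
F_n\big(Q_*q^{pm}e^{\ii\theta},\,Q_*q^{-pm}e^{-\ii\theta}\big)\right)+O(N^{-M}\cN),
\end{split}
\end{equation}
uniformly for $N\theta$ in bounded subsets of $\bC$.
Here $\cN=\exp\big(\hbar^{-1}(F_0+\ep F_1)(Q_*,Q_*)\big)$, and $Z_N(0)/\cN$ has a positive limit.

{\rm(c)} If $(p,T)$ is not at strong coupling, the conclusion of {\rm(b)} is false.
\end{theorem}

The series $Z_N$ and $\Ztop$ are defined in Sections \ref{sec:Pre} and \ref{sec:Blocks}.
The case $\beta=1$ is that of (\ref{eqn:qYM}).
The condition on $\theta$ says that the D2-brane potential stays bounded.
We do not treat a fixed $\theta\neq0$, nor the exponentially small corrections.

The proof has two parts, an equation and its initial values.
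We insert fugacities $z_\pm$ for the boxes of the two Young diagrams,
so that $z=(1,1)$ is the gauge theory and $z=0$ is the large radius limit.
An equation obtained by adding and removing a box produces an expansion in $\ep$
whose coefficients are holomorphic along the whole segment between these points.
Near $z=0$ the termwise computation is valid, and it identifies the coefficients.

The equation is of the type introduced by Nekrasov \cite{Nek}.
Its use in asymptotic analysis is due to Borodin, Gorin and Guionnet \cite{BoGG},
and a $q$-version appears in \cite{DiK}.
The closest rigorous work is that of Borot, Gorin and Guionnet \cite{BGG}.
They obtain all-order expansions for discrete ensembles whose interaction is built from
ordinary gamma functions.
We follow their general scheme of concentration, loop equations, and a final sum over
filling fractions, the last step of which goes back to \cite{BDE}.
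Our interaction is different, and we need uniformity up to $z=0$, where the bands collapse.
We therefore prove the required estimates directly.

Sections \ref{sec:Pre} and \ref{sec:Blocks} contain the algebra.
We find the equilibrium densities in Section \ref{sec:Eq}
and prove concentration near them in Section \ref{sec:Conc}.
The loop equation is solved in Section \ref{sec:Loop},
and the initial values are matched in Section \ref{sec:Initial}.
Section \ref{sec:Flux} completes the proof, and Section \ref{sec:Examples} gives examples.

\section{Preliminaries}\label{sec:Pre}

Throughout we write
$$\ep_1=\ep,\quad \ep_2=\beta\ep,\quad u=t^N=e^{-T},\quad
[x]=e^{x/2}-e^{-x/2},\quad \Lambda(x)=\log|[x]|.$$
We take $N$ large. The letters $c,C$ denote positive constants independent of $N$.

\subsection{Macdonald functions}
Our notation is that of \cite[Chapter VI]{Mac}.
For a box $\square=(i,j)$ of a partition put $\chi(\square)=q^{j-1}t^{1-i}$.
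The Macdonald functions $P_\nu$ and the power sums $\spn$ satisfy the Cauchy identity
\begin{equation}\label{eqn:Cauchy}
\sum_\nu b_\nu P_\nu(x)P_\nu(y)=\exp\sum_{n\geq1}\frac1n\frac{1-t^n}{1-q^n}\spn(x)\spn(y).
\end{equation}
Let $\iota$ be the involution $\spn\mapsto-\spn$.
For a partition $\mu$ define a specialization $\sx_\mu$ by
\begin{equation}\label{eqn:Spec}
\begin{split}
\spn(\sx_\emptyset)&=\frac1{t^{n/2}-t^{-n/2}},\\
\spn(\sx_\mu)-\spn(\sx_\emptyset)&=\sum_i(q^{n\mu_i}-1)t^{n(1/2-i)}
=(q^n-1)t^{-n/2}\sum_{\square\in\mu}\chi(\square)^n.
\end{split}
\end{equation}

\subsection{The refined partition function}
A {\em signature} is a sequence of integers $\lambda_1\geq\dots\geq\lambda_N$.
Put $|\lambda|=\sum\lambda_i$ and
$$x_i^0=\ep_2\Big(\frac{N+1}2-i\Big),\qquad x_i=x_i^0+\ep_1\lambda_i,\qquad
R(x)=\frac{[x+\ep_1][x+\ep_2]}{[x][x+\ep_1-\ep_2]}.$$
The refined partition function, normalized so that $\lambda=0$ has weight one, is
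$$Z_N(\theta)=\sum_\lambda w(\lambda)e^{\ii\theta|\lambda|},\qquad
w(\lambda)=D(\lambda)\exp\Big(-\frac p{2\ep_1}\sum_i\big(x_i^2-(x_i^0)^2\big)\Big),$$
where
$$D(\lambda)=\prod_{i<j}\ \prod_{n=0}^{\lambda_i-\lambda_j-1}R\big(n\ep_1+(j-i)\ep_2\big).$$
For $\beta=1$ this is (\ref{eqn:qYM}).
In general, $D(\lambda)$ is the square of $P_\lambda(t^{(N-1)/2},\dots,t^{(1-N)/2})$
divided by $\langle P_\lambda,P_\lambda\rangle'_N/\langle1,1\rangle'_N$.
For a partition $\mu$ padded with zeros, Macdonald's evaluation and norm formulas
\cite[VI (6.11), (6.17) and \S9, Example 1]{Mac} give
\begin{equation}\label{eqn:Hook}
D(\mu)=u^{-|\mu|}b_\mu P_\mu(\sx_\emptyset)^2
\prod_{\square\in\mu}\chi(\square)^{-2}\big(1-u\chi(\square)\big)\big(1-u\chi(\square)q/t\big).
\end{equation}

\begin{lemma}\label{lm:Pair}
For $x\geq\ep_2$ let
$$f(x)=\exp\Big(\beta x-\sum_{n\geq1}\frac{\gamma_n}ne^{-nx}\Big),\qquad
\gamma_n=\frac{(1-t^n)(1+q^nt^{-n})}{1-q^n}.$$
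Then $D(\lambda)=\prod_{i<j}f(x_i-x_j)/f(x_i^0-x_j^0)$, and
$\log f(x)=2\beta\Lambda(x)+O(\ep^2/x^2)$.
\end{lemma}

\begin{proof}
Summing the series gives $f(x+\ep_1)=R(x)f(x)$, which is the first claim.
We have $|\Lambda'''(x)|\leq C/x^3$. Taylor expansion about $x+\ep_1/2$ therefore gives
$$\log R(x)=2\beta\big(\Lambda(x+\ep_1)-\Lambda(x)\big)+O(\ep^3/x^3).$$
Sum this over $x,x+\ep_1,x+2\ep_1,\dots$, and use that $\log f-2\beta\Lambda$ vanishes at infinity.
\end{proof}

\subsection{Rods and gaps}
Call $[x_i-\ep_2/2,x_i+\ep_2/2]$ the $i$-th {\em rod}.
The complement of the rods is tiled by intervals of length $\ep_1$, which we call {\em gaps}.
Let $\rho_\lambda$ be the indicator function of the union of the rods. It has mass $T$.
For $\lambda=0$ it is the indicator function of $[-T/2,T/2]$, which we denote by $\rho^\infty$.

Suppose that the signature $\lambda^+$ is obtained from $\lambda$ by increasing $\lambda_i$ by one.
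Since $R(-x-\ep_1)=1/R(x)$, we have
\begin{equation}\label{eqn:Move}
\frac{w(\lambda^+)}{w(\lambda)}=e^{-py}\prod_{j\neq i}R(x_i-x_j),\qquad y=x_i+\ep_1/2.
\end{equation}

\section{The Chiral Blocks}\label{sec:Blocks}

\subsection{Definition}
Put
$$\cW_{\mu,\nu}=P_\mu(\sx_\emptyset)P_\nu(\sx_\mu),\qquad
\overline\cW_{\mu,\nu}=P_\mu(\sx_\emptyset)(\iota P_\nu)(\sx_\mu),\qquad
\phi_\mu=\prod_{\square\in\mu}\chi(\square)\sqrt{q/t}.$$
In our normalization the chiral blocks are
$$\psi_{\nu^1,\nu^2}(Q)=\sum_\mu(Qq/t)^{|\mu|}\phi_\mu^{p-2}b_\mu\cW_{\mu,\nu^1}\cW_{\mu,\nu^2}.$$
Define $\overline\psi_{\nu^1,\nu^2}$ in the same way from $\overline\cW$. The glued series is
\begin{equation}\label{eqn:Ztop}
\begin{split}
\Ztop(Q_+,Q_-)&=\Xi(Q_+,Q_-)/\Xi(0,0),\\
\Xi(Q_+,Q_-)&=\sum_{\nu^1,\nu^2}u^{|\nu^1|}(uq/t)^{|\nu^2|}b_{\nu^1}b_{\nu^2}\,
\psi_{\nu^1,\nu^2}(Q_+)\,\overline\psi_{\nu^1,\nu^2}(Q_-).
\end{split}
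\end{equation}

For $q=t$ these series belong to Gromov--Witten theory.
Up to the sign of $Q$, the block $\psi_{\emptyset,\emptyset}$ is the partition function of $X_p$
without constant maps \cite{BP}.
The $\cW_{\mu,\nu}$ generate two-partition Hodge integrals,
by a formula conjectured in \cite{Zho} and proved in \cite{LLZ}.
The other blocks are then amplitudes of $X_p$ with two stacks of branes in the fibers \cite{AOSV,LLLZ}.

\subsection{The flux decomposition}
Let $k=\lceil N/2\rceil$, and let $\cS$ be the set of signatures with $\lambda_k=0$.
Its elements have the form $\lambda=(\mu_1^+,\mu_2^+,\dots,0,\dots,-\mu_2^-,-\mu_1^-)$,
for partitions with $l(\mu^+)<k$ and $l(\mu^-)\leq N-k$. For $z=(z_+,z_-)$ put
$$\cZ_N(z)=\sum_{\lambda\in\cS}w_z(\lambda),\qquad w_z(\lambda)=w(\lambda)z_+^{|\mu^+|}z_-^{|\mu^-|}.$$
Adding $m$ to all $\lambda_i$ multiplies $w(\lambda)$ by $q^{pNm^2/2+pm|\lambda|}$.
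Sorting signatures by $m=\lambda_k$, we get the exact identity
\begin{equation}\label{eqn:Flux}
Z_N(\theta)=\sum_{m\in\bZ}q^{pNm^2/2}e^{\ii N\theta m}\,
\cZ_N\big(q^{pm}e^{\ii\theta},q^{-pm}e^{-\ii\theta}\big).
\end{equation}

\subsection{The termwise factorization}
The next statement is the algebraic content of the derivations in \cite{AOSV,AS}.

\begin{proposition}\label{prop:Termwise}
Each coefficient of $\Ztop$ is rational in $u,q^{1/2},t^{1/2}$,
and is meromorphic at $\ep=0$ when $T$ is fixed.
For fixed $i,j$ and large $N$, the coefficients of $z_+^iz_-^j$ in $\cZ_N(z)$ and $\Ztop(Q_*z)$ are equal.
\end{proposition}

\begin{proof}
Put $c_\mu=(q/t)^{|\mu|}\phi_\mu^{p-2}b_\mu P_\mu(\sx_\emptyset)^2$ and
$$\Pi(\mu^+,\mu^-)=\exp\Big(-\sum_{n\geq1}\frac{\gamma_nu^n}n\spn(\sx_{\mu^+})\spn(\sx_{\mu^-})\Big).$$
Two applications of (\ref{eqn:Cauchy}) give
$$\Ztop=\sum_{\mu^\pm}Q_+^{|\mu^+|}Q_-^{|\mu^-|}c_{\mu^+}c_{\mu^-}
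\frac{\Pi(\mu^+,\mu^-)}{\Pi(\emptyset,\emptyset)}.$$
By (\ref{eqn:Spec}) the last quotient is a finite product of factors $(1-uq^it^j)^{\pm1}$.
This proves the first claim. In particular
$$\Pi(\mu,\emptyset)/\Pi(\emptyset,\emptyset)
=\prod_{\square\in\mu}(1-u\chi(\square))(1-u\chi(\square)q/t).$$
The Gaussian factor in $w(\mu)$ is $\phi_\mu^pu^{p|\mu|/2}$.
So (\ref{eqn:Hook}) gives $w(\mu)=Q_*^{|\mu|}c_\mu\Pi(\mu,\emptyset)/\Pi(\emptyset,\emptyset)$.
Finally, let $\lambda\in\cS$ correspond to $(\mu^+,\mu^-)$. By Lemma \ref{lm:Pair},
$$\frac{w(\lambda)}{w(\mu^+)w(\mu^-)}
=\exp\Big(-\sum_{n,i,j}\frac{\gamma_nu^n}n(q^{n\mu_i^+}-1)(q^{n\mu_j^-}-1)t^{n(1-i-j)}\Big).$$
By (\ref{eqn:Spec}) this equals
$\Pi(\mu^+,\mu^-)\Pi(\emptyset,\emptyset)/\big(\Pi(\mu^+,\emptyset)\Pi(\emptyset,\mu^-)\big)$.
\end{proof}

We also need a crude bound.
In (\ref{eqn:Move}) we have $|\log R(x_i-x_j)|\leq C\ep+C/|i-j|$.
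Hence adding a box to $\mu^+$ or $\mu^-$ multiplies $w$ by at most $N^C$.
There are at most $4^n$ pairs of partitions of total size $n$.
So there is an integer $L\geq2$ such that
\begin{equation}\label{eqn:Crude}
\sum_{|\mu^+|+|\mu^-|=n}w(\lambda)\leq\ep^{-(L-1)n}\qquad\text{for all }n\geq0.
\end{equation}

\section{Equilibrium Densities}\label{sec:Eq}

\subsection{The energy}
Let $\cM$ be the set of measurable $\rho:\bR\to[0,1]$ with mass $T$ and finite second moment.
For $s\geq0$ define
$$E_s(\rho)=\int\Big(\frac{px^2}2+s|x|\Big)\rho(x)\,dx-\frac{sT^2}4
-\iint\Lambda(x-y)\rho(x)\rho(y)\,dx\,dy.$$
Since $\Lambda(x)\leq|x|/2$ and $\int|x|\rho\geq T^2/4$, we have, uniformly in $s$,
\begin{equation}\label{eqn:Coercive}
E_s(\rho)\geq\frac p4\int x^2\rho-C,\qquad E_s(\rho^\infty)=E_0(\rho^\infty).
\end{equation}
Put $d(\rho,\tilde\rho)=\sup_x|\int_{-\infty}^x(\rho-\tilde\rho)|$, and
$$U(x)=\frac{px^2}2+s|x|-2\int\Lambda(x-y)\rho(y)\,dy,\qquad
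\omega_\rho(y)=\frac12\int\coth\frac{y-x}2\,\rho(x)\,dx.$$

\begin{lemma}\label{lm:Convex}
Let $\rho\in\cM$ have compact support.
Suppose that, for some constant $U_0$, we have $U\leq U_0$ where $\rho>0$ and $U\geq U_0$ where $\rho<1$.
Then $E_s(\tilde\rho)-E_s(\rho)\geq\frac23d(\rho,\tilde\rho)^3$ for all $\tilde\rho\in\cM$.
\end{lemma}

\begin{proof}
Let $h=\tilde\rho-\rho$.
The difference equals $\int(U-U_0)h-\iint\Lambda(x-y)h(x)h(y)$, and the first term is nonnegative.
Now $-\Lambda(x)=-|x|/2+\sum_ne^{-n|x|}/n$, and the kernels $e^{-n|x|}$ are positive definite.
The kernel $-|x|/2$ contributes the squared $L^2$ norm of $\int_{-\infty}^xh$.
This function is $1$-Lipschitz with sup norm $d(\rho,\tilde\rho)$, which gives the bound.
\end{proof}

\subsection{Densities with two bands}
For $s=0$, densities of the following shape were considered in \cite{ABMS,JM,CCGPSS}.
Let $0<a<b$, and put $A=\cosh a$, $B=\cosh b$, $K=[-b,-a]\cup[a,b]$.
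On the complement of $K$ in the cylinder $\bC/2\pi\ii\bZ$ let
$$\sigma(y)=\sqrt{(\cosh y-A)(\cosh y-B)},$$
with $\sigma(y)\sim\cosh y$ at both ends.
Let $\rho$ be the even continuous function equal to $1$ on $[0,a]$ and to $0$ on $[b,\infty)$, with
\begin{equation}\label{eqn:Density}
-\rho'(x)=\frac p{2\pi}\,\frac{\cosh x-\alpha}{|\sigma(x)|}\qquad(a<x<b).
\end{equation}
The constant $\alpha$ is determined by $\rho(a)-\rho(b)=1$. Define
$$T(a,b)=\int\rho,\qquad s(a,b)=p\int_0^a\frac{\cosh x-\alpha}{|\sigma(x)|}\,dx.$$

\begin{lemma}\label{lm:Bands}
Suppose that $s=s(a,b)\geq0$ and $T=T(a,b)$.
Then $\alpha<A$, $0<\rho<1$ on $(a,b)$, and $a<T/2<b$.
The function $U$ is strictly increasing on $[0,a]$ and constant on $[a,b]$,
and $U(x)-U(b)\geq p(x-b)^2/2$ for $x\geq b$.
In particular Lemma \ref{lm:Convex} applies to $\rho$.
\end{lemma}

\begin{proof}
If $\alpha\geq A$, then $s<0$. So $\alpha<A$, and $\rho$ decreases strictly on $[a,b]$.
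Integrating by parts and using $\cosh x$ as the variable, we find
$$2\omega_\rho'(y)=2\int_a^b\frac{\rho'(x)\sinh x}{\cosh y-\cosh x}\,dx
=p-p\,\frac{\cosh y-\alpha}{\sigma(y)}.$$
For $x>0$ the function $U'=px+s-2\operatorname{Re}\omega_\rho$ is continuous, with $U'(0+)=s$.
Its derivative is $0$ on $(a,b)$ and $p(\cosh x-\alpha)/\sigma$ elsewhere.
As $\sigma<0$ on $(0,a)$, the definition of $s$ gives $U'(a)=0$. Thus
$$U'(x)=p\int_x^a\frac{\cosh y-\alpha}{|\sigma(y)|}\,dy\qquad(0<x<a).$$
The integrand is positive near $a$ and changes sign at most once, and its integral over $(0,a)$ is nonnegative.
Hence $U'>0$ on $(0,a)$. On $(b,\infty)$ we have $U''\geq p$.
\end{proof}

We also need the one-band density $\rho^{\mathrm{wk}}$ of \cite{ABMS,JM,CCGPSS}:
$$\rho^{\mathrm{wk}}(x)=\frac p\pi\arccos\frac{\cosh(x/2)}{\cosh(b/2)}\qquad(|x|\leq b).$$
It satisfies (\ref{eqn:Density}) with $a=0$ and $\alpha=A=1$.
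Differentiation in $b$ shows that its mass is $2p\log\cosh(b/2)$.
When the mass is $T$, its maximum is $(p/\pi)\arccos e^{-T/2p}$.
This exceeds $1$ exactly at strong coupling.
Otherwise $\rho^{\mathrm{wk}}\in\cM$, and the computation of $U''$ above shows that
Lemma \ref{lm:Convex} applies to it with $s=0$.

\subsection{Existence}

\begin{proposition}\label{prop:Exist}
For all $T,s>0$ there is a unique pair $(a,b)$ with $T(a,b)=T$ and $s(a,b)=s$.
It depends continuously on $s$, and $a,b\to T/2$ as $s\to\infty$.
As $s\to0$ it converges, and the limit of $a$ is positive exactly at strong coupling.
\end{proposition}

\begin{proof}
Put $I=\int_0^adx/|\sigma|$ and $J=\int_a^bdx/|\sigma|$. The definitions read
\begin{equation}\label{eqn:IJ}
\begin{split}
(A-\alpha)J&=\frac{2\pi}p-\int_a^b\sqrt{\frac{\cosh x-A}{B-\cosh x}}\,dx,\\
\frac sp&=(A-\alpha)I-\int_0^a\sqrt{\frac{A-\cosh x}{B-\cosh x}}\,dx.
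\end{split}
\end{equation}
Suppose that $a$ and $b$ tend to the same positive number.
Then $J$ has a positive limit, the first integral tends to $0$, the second is bounded, and $I\to\infty$.
So $s\to\infty$.
Suppose next that $s\geq0$, that $a\to0$, and that $b$ has a positive limit.
Then $J\to\infty$ and $I$ is bounded. So $A-\alpha\to0$ and $s\to0$.
Finally, if $s\geq0$ and $b\geq a+2$, then (\ref{eqn:Density}) gives $\rho(b-1)\geq c$,
hence $T(a,b)\geq2c(b-1)$.
Since also $a<T(a,b)/2<b$, the endpoint $b$ stays in a compact subset of $(0,\infty)$ when $T(a,b)$ does.

It follows that $(a,b)\mapsto(T,s)$ is a proper continuous map from the nonempty open set
$\{s(a,b)>0\}$ to $(0,\infty)^2$.
It is injective, because the minimizer of $E_s$ is unique by Lemmas \ref{lm:Convex} and \ref{lm:Bands}.
By invariance of domain it is a homeomorphism.
For fixed $T$, the same alternatives show that $a,b\to T/2$ as $s\to\infty$.

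Now take a limit point of $(a,b)$ as $s\to0$.
If $a>0$ there, then $s(a,b)=0$, so the minimizer of $E_0$ equals $1$ near the origin.
If $a=0$ there, then the densities converge to $\rho^{\mathrm{wk}}$ away from the origin,
so $\rho^{\mathrm{wk}}\in\cM$.
The second case is impossible at strong coupling.
The first is impossible otherwise, since $\rho^{\mathrm{wk}}$ is then the minimizer.
In both cases the minimizer determines the limit point.
\end{proof}

For $0\leq s<\infty$ we write $\rho^s$ for the minimizer of $E_s$, and $U_s$, $K_s$ for the associated objects.
We put $K_\infty=\{\pm T/2\}$.

\section{Concentration near the Bands}\label{sec:Conc}

Fix $s_0>0$. At strong coupling we also allow $s_0=0$.
For $s\in[s_0,\infty]$ the endpoints $a,b$ stay in a compact subset of $(0,\infty)$.
We call $z$ {\em admissible} in either of the following cases:
\begin{itemize}
\item[(I)] $z_\pm=e^{-s\mp v}$ with $s_0\leq s\leq(L+1)\log(1/\ep)$, $v\in\bR$ and $|v|\leq\ep^{1/4}$;
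\item[(II)] $0\leq z_\pm\leq\ep^L$, in which case we put $s=\infty$.
\end{itemize}
If $z$ is admissible, so is $xz$ for $0\leq x\leq1$.
Let $\bE_z$ be the expectation for the probability measure $w_z/\cZ_N(z)$ on $\cS$.
An event is {\em negligible} if its probability is $O(\ep^M)$ for every $M$.
All estimates below are uniform in admissible $z$.

\subsection{The energy estimate}

\begin{lemma}\label{lm:Energy}
Let $z$ be of type {\rm(I)}. Put $X=E_s(\rho_\lambda)-E_s(\rho^s)$ and $e_N=|v|+\ep\log(1/\ep)$. Then
$$\hbar\log\cZ_N(z)=E_0(\rho^\infty)-E_s(\rho^s)+O(e_N),\qquad
\bE_z\,e^{X/2\hbar}\leq e^{Ce_N/\hbar}.$$
For all $p$ and $T$, the same holds with $s=0$ for the ensemble of all signatures
with weights $w(\lambda)e^{-v|\lambda|}$.
\end{lemma}

\begin{proof}
We have $|x_i-x_j|\geq\ep_2|i-j|$.
By Lemma \ref{lm:Pair}, $\log f(x_i-x_j)$ differs by $O(|i-j|^{-2})$
from the mean of $2\beta\Lambda(x-y)$ over the two rods.
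The self-interactions of the rods contribute $O(\ep\log(1/\ep))$ to $E_0$. Therefore
$$\hbar\log w(\lambda)=E_0(\rho^\infty)-E_0(\rho_\lambda)+O(\ep\log(1/\ep)).$$
Also $\hbar|\lambda|=\int x\rho_\lambda$, and on $\cS$ we have
$\hbar(|\mu^+|+|\mu^-|)=\int|x|\rho_\lambda-T^2/4$.
By (\ref{eqn:Coercive}), $\int|x|\rho_\lambda\leq C(1+X)$.
In both ensembles, $\hbar$ times the logarithm of the weight is thus
\begin{equation}\label{eqn:Weight}
E_0(\rho^\infty)-E_s(\rho^s)-X+O(e_N+|v|X).
\end{equation}

Define $\xi_i$ by $\int_{\xi_i}^\infty\rho^s=\ep_2(i-\frac12)$,
and let $\lambda_i=\lfloor(\xi_i-x_i^0)/\ep_1\rfloor$.
This is a signature because $\rho^s\leq1$. It lies in $\cS$ when $\rho^s=1$ near the origin.
It has bounded support and $d(\rho_\lambda,\rho^s)=O(\ep)$.
The convolution of $\Lambda$ with a bounded function of compact support has modulus of continuity
$O(h\log(1/h))$, and $s=O(\log(1/\ep))$.
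So $X=O(e_N)$ for this signature.

On the other hand, (\ref{eqn:Coercive}) gives
$$\sum_\lambda e^{-X/4\hbar}\leq\sum_\lambda e^{-X/\ep_2}
\leq e^{C/\ep}\prod_{i=1}^N\sum_{\lambda_i\in\bZ}e^{-px_i^2/4}\leq(C/\ep)^N\leq e^{Ce_N/\hbar}.$$
Both claims now follow from (\ref{eqn:Weight}).
\end{proof}

\subsection{Absence of outliers}

\begin{proposition}\label{prop:Confine}
Let $\delta>0$. Outside a negligible event, $d(\rho_\lambda,\rho^s)\leq\ep^{1/16}$,
and $\rho_\lambda=\rho^\infty$ outside the $\delta$-neighborhood of $K_s$.
\end{proposition}

\begin{proof}
In case (II), the event $|\mu^+|+|\mu^-|>\ep^{-1/2}$ is negligible by (\ref{eqn:Crude}).
This gives both claims.
In case (I), the event $X>\ep^{1/5}$ is negligible by Lemma \ref{lm:Energy}.
So we assume $X\leq\ep^{1/5}$.
Then $d(\rho_\lambda,\rho^s)\leq\ep^{1/16}$ by Lemma \ref{lm:Convex}, and $\int x^2\rho_\lambda\leq C$.
We exclude outliers on the positive half-line by two moves, both of which fix the $k$-th rod.
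The negative half-line is treated by the reflected moves.

{\em A rod on the outside.}
Suppose that $x_1\geq b+\delta/2$.
Remove the first rod and insert it at the last boundary between tiles to the left of $b$,
pushing the tiles in between to the right by $\ep_2$.
Only $O(\ep^{-15/16})$ rods are pushed.
By Lemma \ref{lm:Pair}, each of them changes $\log w_z$ by $O(\log N+x_1)$,
apart from its interaction with the removed rod.
Both before and after the move, the center $x$ of the removed rod and the other centers $x_j$ satisfy
$$\ep_2\sum_j\Lambda(x-x_j)=\int\Lambda(x-y)\rho^s(y)\,dy+o(1)(1+|x|).$$
Indeed, the centers are $\ep_2$-separated,
so the terms with $|x-x_j|<h$ contribute $O(h\log(1/h))$.
The rest converges because $d(\rho_\lambda,\rho^s)\to0$ and the second moments are bounded.
By Lemma \ref{lm:Bands}, the move therefore increases $\log w_z$ by
$$\ep_1^{-1}\big(U_s(x_1)-U_s(b)+o(1)(1+x_1)\big)\geq c(1+x_1)/\ep.$$
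For given $\lfloor x_1\rfloor$, the move is at most $CN^2$-to-one.
Summing over $\lfloor x_1\rfloor$ shows that the event is negligible.

{\em A gap on the inside.}
Suppose that a gap has left end $x'\in[0,a-\delta]$.
Remove it and insert it at the first boundary between tiles to the right of $a$.
The rods in between form a block $G$ of consecutive indices, and move left by $\ep_1$.
We have $\sum_{i\in G,\,j\notin G}|i-j|^{-2}=O(\log N)$.
So, by Lemma \ref{lm:Pair}, $\log w_z$ increases by
$$\sum_{i\in G}(px_i+s+v)-2\ep_2\sum_{i\in G,\ j\notin G}\Lambda'(x_i-x_j)+O(\log N).$$
At most $2n$ of these pairs have $|i-j|=n$, so the pairs at distance less than $h$ contribute $O(h/\ep)$.
After multiplication by $\ep_2$, the expression is therefore
$$\int_{x'}^a\Big(px+s-2\int_{y\notin[x',a]}\Lambda'(x-y)\rho^s(y)\,dy\Big)dx+o(1).$$
Since $\Lambda'$ is odd and $\rho^s=1$ on $[x',a]$, this is $U_s(a)-U_s(x')+o(1)$.
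Now $U_s(a)-U_s(x')$ is positive by Lemma \ref{lm:Bands}, continuous in $(s,x')$, and at least $s\delta-C$.
Hence it is at least $c$.
The move is at most $CN^2$-to-one, so this event is negligible too.
\end{proof}

\section{The Loop Equation}\label{sec:Loop}

\subsection{A residue identity}
Put $Y^s=\exp(-\omega_{\rho^s})$, so that $Y^\infty(y)=[y-T/2]/[y+T/2]$. Put also
$$Y_\lambda(y)=\prod_{j=1}^N\frac{[y-x_j-\ep_2/2]}{[y-x_j+\ep_2/2]}=Y^\infty(y)e^{g_\lambda(y)},\qquad
g_\lambda=-\omega_{\rho_\lambda-\rho^\infty}.$$
The poles of $Y_\lambda$ are the left ends of the components of the support of $\rho_\lambda$,
and its zeros are the right ends.
They interlace, so all the residues have the same sign, and their sum is $-[T]$.
Likewise the residues of $1/Y_\lambda$ are positive with sum $[T]$.

Let $\eta=(\ep_1-\ep_2)/2$, and define
$$(\Phi,\Psi)=\begin{cases}(1,\ z_+e^{-py}),&\operatorname{Re}y>0,\\
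(z_-e^{py},\ 1),&\operatorname{Re}y<0.\end{cases}$$
Let $\lambda,\lambda^+\in\cS$ and $y$ be as in (\ref{eqn:Move}). Then
\begin{align*}
\Res_{y+\eta}Y_{\lambda^+}&=-[\ep_2]\prod_{j\neq i}\frac{[x_i-x_j+\ep_1-\ep_2]}{[x_i-x_j+\ep_1]},\\
\Res_{y-\eta}Y_\lambda^{-1}&=[\ep_2]\prod_{j\neq i}\frac{[x_i-x_j+\ep_2]}{[x_i-x_j]}.
\end{align*}
Comparing with (\ref{eqn:Move}), we get
\begin{equation}\label{eqn:Residue}
w_z(\lambda^+)\,\Phi(y)\Res_{y+\eta}Y_{\lambda^+}+w_z(\lambda)\,\Psi(y)\Res_{y-\eta}Y_\lambda^{-1}=0.
\end{equation}
Furthermore,
\begin{equation}\label{eqn:Kappa}
g_{\lambda^+}(y')=g_\lambda(y')+\kappa(y'-y),\qquad
\kappa(x)=\log\Big(1-\frac{[\ep_1][\ep_2]}{[x-\eta][x+\eta]}\Big).
\end{equation}
Away from $x=0$, the function $\kappa$ is holomorphic in $(x,\ep)$ and is $O(\ep^2)$.

\subsection{The planar equation}
Fix $s^*\in[s_0,\infty]$ and put $z^*=(e^{-s^*},e^{-s^*})$.
Let $K$ and $\sigma$ belong to $s^*$, with $\sigma=\cosh y-\cosh(T/2)$ if $s^*=\infty$.

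\begin{lemma}\label{lm:Offcritical}
Let $z=z^*$ and $Y=Y^{s^*}$. Then $\Phi Y+\Psi/Y$ is holomorphic near $K$,
and $\Phi Y-\Psi/Y=H\sigma$ with $H$ holomorphic and nowhere zero near $K$.
\end{lemma}

\begin{proof}
For $s^*=\infty$ this is clear from the formula for $Y^\infty$. Let $s^*<\infty$ and $\rho=\rho^{s^*}$.
Since $Y(-y)=1/Y(y)$, it suffices to work near $[a,b]$.
The functions $Y^{\pm1}$ are holomorphic off $K$, and bounded because $\rho$ is H\"older continuous.
On $(a,b)$ we have $U'=0$, so the boundary values of $Y$ are $\sqrt\Psi\,e^{\pm\ii\pi\rho}$.
Hence $Y+\Psi/Y$ and $H=(Y-\Psi/Y)/\sigma$ have no jump,
and their singularities at $a$ and $b$ are removable.
On $(a,b)$ we have $H=2\sqrt\Psi\sin(\pi\rho)/|\sigma|$.
This is positive, and has positive limits at both ends, by (\ref{eqn:Density}) and $\alpha<A$.
\end{proof}

Add the two ends $\pm\infty$ to the cylinder to make it a sphere.
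Let $K^r$ be the closed $r$-neighborhood of $K$.
Choose $r$ so small that $K^{3r}$ consists of two discs $K_\pm^{3r}\subset\{\pm\operatorname{Re}y>0\}$,
on which Lemma \ref{lm:Offcritical} holds.
For $r\leq\varrho\leq3r$, let $\cH_\varrho$ be the Banach space of functions $g$ that are
holomorphic outside $K^\varrho$, are $\frac12$-H\"older up to the boundary, and satisfy
$$g(\pm\infty)=0,\qquad\oint_{\partial K_+^\varrho}g(y)\,dy=0.$$
Let $\cP_\varrho$ be the space of $\frac12$-H\"older functions on $\partial K^\varrho$,
modulo those that extend holomorphically to the interior.
By the Plemelj--Privalov theorem, the Cauchy integral with kernel $\coth\frac{y'-y}2$
identifies $\cP_\varrho$ with the space of H\"older functions holomorphic outside $K^\varrho$, modulo constants.

\begin{lemma}\label{lm:Planar}
There is a ball about $z^*$ in $\bC^2$, and a holomorphic map $z\mapsto g_z\in\cH_r$ on it,
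such that $Y_z=Y^\infty e^{g_z}$ has the following properties.

{\rm(i)} $\Phi Y_z+\Psi/Y_z$ extends holomorphically to the interior of $K^r$.

{\rm(ii)} If $z=(e^{-s},e^{-s})$ with $s\in[s_0,\infty]$, then $Y_z=Y^s$ and $K_s\subset K^{r/4}$.

{\rm(iii)} For $r\leq\varrho\leq3r$, multiplication by $\Delta_z=\Phi Y_z-\Psi/Y_z$ is an isomorphism
$\cL_z:\cH_\varrho\to\cP_\varrho$.
\end{lemma}

\begin{proof}
The map $(z,g)\mapsto\Phi Y^\infty e^g+\Psi e^{-g}/Y^\infty$ from $\bC^2\times\cH_r$ to $\cP_r$ is holomorphic.
By Lemma \ref{lm:Offcritical} it vanishes at the point given by $z^*$ and $Y^{s^*}$,
and its derivative in $g$ there is multiplication by $H\sigma$.

Multiplication by $H$ is an automorphism of $\cP_\varrho$.
The function $\sigma$ has simple poles at $\pm\infty$ and no zeros outside $K$.
So $g\mapsto\sigma g$ is a bijection from the functions vanishing at $\pm\infty$
onto all functions holomorphic outside $K^\varrho$.
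Since $\oint_{\partial K_+^\varrho}dy/\sigma\neq0$,
the period condition selects exactly one function in each class modulo constants.
Thus $\cL_{z^*}$ is invertible for each $\varrho$.
The implicit function theorem gives (i).
Its uniqueness statement and Proposition \ref{prop:Exist} give (ii).

Shrink the ball so that $\cL_z$ is invertible for $\varrho=3r$,
and so that $\Delta_z\neq0$ on the closure of $K^{3r}\setminus K^r$.
Then $\cL_z$ is injective for each $\varrho$.
Let $h$ be holomorphic outside $K^\varrho$.
Solve $\Delta_zg=h+h_0$ with $g\in\cH_{3r}$ and $h_0$ holomorphic inside $K^{3r}$.
The formula $g=(h+h_0)/\Delta_z$ continues $g$ to an element of $\cH_\varrho$. This proves (iii).
\end{proof}

\subsection{The expansion}
Let $z$ be admissible and lie in a smaller concentric ball.
Let $\cA$ be the event that $d(\rho_\lambda,\rho^s)\leq2\ep^{1/16}$
and $\rho_\lambda=\rho^\infty$ outside $K^{r/2}$.
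Define $\cA'\subset\cA$ in the same way with $\ep^{1/16}$ and $K^{r/3}$.
The complement of $\cA'$ is negligible by Proposition \ref{prop:Confine}.
On $\cA$ we have $g_\lambda\in\cH_r$, and Lemma \ref{lm:Planar}(ii) gives
\begin{equation}\label{eqn:Apriori}
h_\lambda:=g_\lambda-g_z=O(\ep^{1/16})\quad\text{in }\cH_r.
\end{equation}
Let $\Omega$ be the complement of $K^r$, and define holomorphic functions on $\Omega^l$ by
$$W_l(y_1,\dots,y_l)=\bE_z\big[1_\cA\,h_\lambda(y_1)\cdots h_\lambda(y_l)\big].$$

For $l\geq1$, $r<\varrho<3r$ and every $M$, we claim that
\begin{equation}\label{eqn:Loop}
\begin{split}
\bE_z\bigg[1_\cA\oint_{\partial K^\varrho}&\coth\frac{y_1-y}2\,
\bigg\{\Phi(y)Y_\lambda(y+\eta)\prod_{j=2}^lh_\lambda(y_j)\\
&+\frac{\Psi(y)}{Y_\lambda(y-\eta)}\prod_{j=2}^l\big(h_\lambda(y_j)+\kappa(y_j-y)\big)\bigg\}\,dy\bigg]=O(\ep^M),
\end{split}
\end{equation}
locally uniformly for $y_1,\dots,y_l$ outside $K^\varrho$.
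Evaluate the integral by residues.
Each pole corresponds to moving a rod other than the $k$-th by one step.
By (\ref{eqn:Residue}) and (\ref{eqn:Kappa}), the residue of the first term for $\lambda^+$
cancels that of the second term for $\lambda$, provided both signatures lie in $\cA$.
The remaining residues belong to signatures in $\cA\setminus\cA'$.
This event is negligible, and for each signature the absolute values of the residues have bounded sum.
This proves (\ref{eqn:Loop}).

Now substitute $Y_\lambda=Y_ze^{h_\lambda}$, and expand the braces in powers of $h_\lambda$ and $\ep$.
Give degree $1$ to $h_\lambda$ and its derivatives, and degree $2$ to $\ep$.
The only term of degree $l-1$ is $(\Phi Y_z+\Psi/Y_z)\prod_{j\geq2}h_\lambda(y_j)$,
and its integral vanishes by Lemma \ref{lm:Planar}(i).
The only term of degree $l$ is $\Delta_z(y)h_\lambda(y)\prod_{j\geq2}h_\lambda(y_j)$.
It yields $\cL_z$ applied to $W_l$ in the first variable.
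By (\ref{eqn:Apriori}), the remainder after degree $M$ is $O(\ep^{M/16})$.
Inverting $\cL_z$ on a contour slightly larger than $\partial K^\varrho$, we obtain
\begin{equation}\label{eqn:Recursion}
W_l=\sum_{l<2j+n\leq M}\ep^j\,\cT_{l,j,n}(z)W_n+O(\ep^{M/16}).
\end{equation}
Since $\varrho$ can be taken arbitrarily close to $r$, this holds locally uniformly on $\Omega^l$.
The operators $\cT_{l,j,n}(z)$ are composed of derivatives, restrictions to diagonals,
multiplications by holomorphic functions, a contour integral, and $\cL_z^{-1}$.
They map holomorphic functions on $\Omega^n$ continuously to holomorphic functions on $\Omega^l$.
They are holomorphic in $z$, and do not depend on $N$ or on the contours.

Start from $W_1$ and substitute (\ref{eqn:Recursion}) repeatedly for every $W_n$ with $n\geq1$.
Each substitution raises the degree $2j+n$.
A term of degree $M$ is $O(\ep^{M/16})$, and $W_0=1+O(\ep^M)$.
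So $W_1$ has an asymptotic expansion in positive powers of $\ep$,
with coefficients holomorphic on the whole ball.

On $\cA$ we have
\begin{equation}\label{eqn:Size}
\hbar|\mu^\pm|=\mp\frac1{2\pi\ii}\oint_{\partial K_\pm^{2r}}y\,g_\lambda(y)\,dy.
\end{equation}
The second moment of $\hbar|\mu^\pm|$ is bounded, by Lemma \ref{lm:Energy} and (\ref{eqn:Crude}).
Hence the complement of $\cA$ does not affect the expansion of $\hbar\bE_z|\mu^\pm|$.

Cover the segment $\{(x,x):0\leq x\leq e^{-s_0}\}$ by finitely many of the smaller balls.
The coefficients agree on overlaps.
Indeed, for fixed $s$ and $v=\zeta\ep^{1/4}$ with $\zeta\in[-1,1]$,
the asymptotics of $\hbar\bE_z|\mu^\pm|$ determines all $v$-derivatives of all the coefficients at $v=0$.
We have arrived at the following.

\begin{proposition}\label{prop:Expansion}
There are holomorphic functions $G_n^\pm$ on a common convex neighborhood of this segment such that,
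for every $M$ and uniformly in admissible $z$,
$$\hbar\,\bE_z|\mu^\pm|=\sum_{0\leq n<M}\ep^nG_n^\pm(z)+O(\ep^M).$$
The function $G_0^\pm$ is the right-hand side of {\rm(\ref{eqn:Size})} with $g_z$ in place of $g_\lambda$.
\end{proposition}

\section{Initial Values at $z=0$}\label{sec:Initial}

\subsection{Identification of the coefficients}
Write
$$\hbar\log\Ztop(Q_*z)=\sum_{i+j\geq1}c_{ij}(\ep)z_+^iz_-^j.$$
Take $z=\ep^L\zeta$ with $\zeta\in[0,1]^2$, which is admissible.
By (\ref{eqn:Crude}), the part of $\cZ_N(z)$ of degree $n$ is at most $\ep^n$.
So $\bE_z|\mu^+|=z_+\partial_{z_+}\log\cZ_N$ can be computed to any order from finitely many terms.
Propositions \ref{prop:Termwise} and \ref{prop:Expansion} then give
$$\sum_{i+j<M}i\,c_{ij}(\ep)\,\ep^{L(i+j)}\zeta_+^i\zeta_-^j
=\sum_{n<M}\ep^nG_n^+(\ep^L\zeta)+O(\ep^M).$$
Replace each $G_n^+$ by its Taylor polynomial of degree $M-1$.
A polynomial of bounded degree that is $O(\ep^M)$ on $[0,1]^2$ has coefficients $O(\ep^M)$.
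As $M$ is arbitrary, $G_n^+(0)=0$, and $i\,c_{ij}(\ep)$ has the asymptotic expansion
$\sum_n\ep^n[z_+^iz_-^j]G_n^+$ along $\ep=T/\beta N$.
The same holds for $j\,c_{ij}$ and $G_n^-$.

The functions $c_{ij}$ are meromorphic at $0$. They are therefore holomorphic there, with these Taylor series.
So $\hbar\log\Ztop$ has the form stated in Theorem \ref{thm:Main}(a),
and the series $\tilde F_n(z)=F_n(Q_*z)$ satisfy $z_\pm\partial_{z_\pm}\tilde F_n=G_n^\pm$.
Consequently $\tilde F_n$ is the Taylor series of
$$\int_0^1(G_n^++G_n^-)(xz)\,\frac{dx}x.$$
This gives its convergence and its continuation to the convex neighborhood in Proposition \ref{prop:Expansion}.

\subsection{Integration along the ray}
For admissible $z$ we have
$$\log\cZ_N(z)=\int_0^1\bE_{xz}\big(|\mu^+|+|\mu^-|\big)\,\frac{dx}x.$$
The range $x<\ep^{L+M}$ contributes $O(\ep^M)$ to this integral by (\ref{eqn:Crude}),
and also to the integral for each $\tilde F_n$.
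On the remaining range we apply Proposition \ref{prop:Expansion}, losing a factor $\log(1/\ep)$.
Since $M$ is arbitrary, we obtain:

\begin{theorem}\label{thm:Sector}
For every $M$, uniformly in admissible $z$,
$$\hbar\log\cZ_N(z)=\sum_{0\leq n<M}\ep^nF_n(Q_*z)+O(\ep^M).$$
\end{theorem}

By Lemma \ref{lm:Energy}, it follows that $\tilde F_0(e^{-s},e^{-s})=E_0(\rho^\infty)-E_s(\rho^s)$ for $s>0$.
As $s\to0$ this tends to $E_0(\rho^\infty)-E_0(\rho^0)$,
which equals $\lim\hbar\log Z_N(0)$ by the same lemma.
Since $s_0>0$ was arbitrary, Theorem \ref{thm:Main}(a) is proved.

\section{The Sum over the Flux}\label{sec:Flux}

\subsection{The quadratic term}
The proof of Proposition \ref{prop:Termwise} shows that $\Ztop$ is symmetric in $Q_\pm$.
So $\tilde F_n(e^{-s-v},e^{-s+v})$ is even in $v$. Define
$$\tau(s)=pT-p^2\,\frac{\partial^2}{\partial v^2}\tilde F_0(e^{-s-v},e^{-s+v})\Big|_{v=0}.$$

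\begin{proposition}\label{prop:Tau}
For $s_0\leq s<\infty$ we have
$$\tau(s)=2p\int_a^b\frac{x\,dx}{|\sigma(x)|}\bigg/\int_a^b\frac{dx}{|\sigma(x)|}.$$
In particular $\tau(0)>0$ at strong coupling. Otherwise $\tau(s)\to0$ as $s\to0$.
\end{proposition}

\begin{proof}
Let $\dot g=\partial_vg_z|_{v=0}$. Differentiate Lemma \ref{lm:Planar}(i) in $v$.
We find that $\Delta_z\dot g-\Psi/Y_z$ is holomorphic near the right band,
and $\Delta_z\dot g+\Phi Y_z$ near the left band.
Using (i) again, $\Delta_z(\dot g+\frac12)$ is holomorphic near $K$.
By Lemma \ref{lm:Offcritical}, $\sigma(\dot g+\frac12)$ is then holomorphic on the cylinder.
It equals $\frac12\cosh y+O(1)$ at both ends. Hence
$$\dot g=-\frac12+\frac{\cosh y-\alpha'}{2\sigma(y)},\qquad
\int_a^b\frac{\cosh x-\alpha'}{|\sigma(x)|}\,dx=0,$$
where the second equation is the period condition.
Comparison with the definition of $\alpha$ gives $(\alpha'-\alpha)J=2\pi/p$. Now
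\begin{align*}
\partial_v^2\tilde F_0&=\partial_v(G_0^--G_0^+)=\frac1{2\pi\ii}\oint_{\partial K^{2r}}y\,\dot g\,dy
=\frac1\pi\int_a^bx\,\frac{\cosh x-\alpha'}{|\sigma|}\,dx,\\
T&=-2\int_a^bx\,(\rho^s)'\,dx=\frac p\pi\int_a^bx\,\frac{\cosh x-\alpha}{|\sigma|}\,dx.
\end{align*}
The formula for $\tau$ follows.
If $(p,T)$ is not at strong coupling, then $a\to0$ by Proposition \ref{prop:Exist}.
The numerator then stays bounded while the denominator tends to infinity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}(b)}
Write $\ii\theta=\ep\xi$ with $\xi$ bounded.
Let $\Theta_m$ be the $m$-th term of the sum in (\ref{eqn:OSV}).
It is evaluated at $s=0$ and $v=\ep(pm-\xi)$.
Let $\tau=\tau(0)$. By evenness in $v$, for $m=o(N)$ we have
\begin{equation}\label{eqn:Gauss}
\begin{split}
\frac{\Theta_m}{\cN}=\exp\Big(&-\frac\tau{2\beta}\Big(m-\frac\xi p\Big)^2
+\frac{T\xi^2}{2\beta p}+\frac{F_2(Q_*,Q_*)}\beta\\
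&+O\big(\ep(1+m^2)+\ep^2m^4\big)\Big).
\end{split}
\end{equation}

First let $\xi$ be real.
The $m$-th term of (\ref{eqn:Flux}), divided by $Z_N(\theta)$,
is the probability that $\lambda_k=m$ in the ensemble of all signatures.
By Lemmas \ref{lm:Energy} and \ref{lm:Convex}, outside a negligible event
we have $X\leq\ep^{9/10}$ and $d(\rho_\lambda,\rho^0)\leq C\ep^{3/10}$.
The point $x_k$ is a median of $\rho_\lambda$ up to mass $O(\ep)$,
and $\rho^0$ is even and equals $1$ near the origin.
So $|x_k|\leq C\ep^{3/10}$.
We may therefore restrict (\ref{eqn:Flux}) to $|m|\leq C\ep^{-7/10}$, with relative error $O(\ep^M)$.

For such $m$ the argument of $\cZ_N$ is admissible.
By Theorem \ref{thm:Sector}, the $m$-th term is $\Theta_m(1+O(\ep^M))$.
The error in (\ref{eqn:Gauss}) is $o(1+m^2)$, and $\tau>0$.
So these terms have sum $O(\cN)$, and those with $|m|>\log N$ have sum $O(\ep^M\cN)$.
This proves (\ref{eqn:OSV}) for real $\xi$.
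It also shows that $Z_N(0)/\cN$ has a positive limit.

Now let $\xi$ be complex. Divide the difference between $Z_N(\theta)$ and the sum in (\ref{eqn:OSV}) by $\cN$.
The result is holomorphic on any fixed disc $|\xi|\leq2\xi_0$.
It is bounded there, by (\ref{eqn:Gauss}) and because $|Z_N|$ is at most its value at $\operatorname{Re}\xi$.
It is $O(\ep^M)$ on the real diameter.
By the two-constants theorem it is $O(\ep^{cM})$ for $|\xi|\leq\xi_0$, with an absolute constant $c>0$.
Apply this with an order $M'\geq M/c$.
Removing the terms with $n>M+1$ changes each $\Theta_m$ by a factor $1+O(\ep^M)$.
This proves (b). \qed

\subsection{Proof of Theorem \ref{thm:Main}(c)}
Suppose that $(p,T)$ is not at strong coupling and that the conclusion of (b) holds.
Then (\ref{eqn:Gauss}) is valid, with $\tau=0$ by Proposition \ref{prop:Tau}.
For $\theta=0$, the ratio $\Theta_m/\cN$ thus tends to a nonzero constant, uniformly in $|m|\leq N^{1/3}$.
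The sums for the cutoffs $\log N$ and $N^{1/3}$ differ by a quantity of exact order $N^{1/3}\cN$.
This contradicts (\ref{eqn:OSV}). \qed

\section{Examples}\label{sec:Examples}

\subsection{Low degrees}
The coefficient of $Q_\pm$ in $\log\Ztop$ is
$$(q/t)^{(p-1)/2}\,\frac{(1-u)(1-uq/t)}{[\ep_1][\ep_2]}.$$
This gives
$$F_1=\tfrac12(\beta-1)(1-u)\big(p-1-(p+1)u\big)(Q_++Q_-)+\cdots.$$
The planar equation does not involve $\beta$, so neither does $F_0$.
Computing with $\beta=1$, one finds
\begin{align*}
\frac{F_0}{(1-u)^2}={}&Q_++Q_--2uQ_+Q_-\\
&+\frac{(2p^2-4p+1)-(4p^2-2)u+(2p^2+4p+1)u^2}8\,(Q_+^2+Q_-^2)+\cdots.
\end{align*}
At $u=0$ the two blocks decouple, and each gives the genus zero potential of $X_p$, up to the sign of $Q_\pm$.

\subsection{The leading asymptotics}
The first thresholds are $T_*=6\log2$ for $p=3$ and $T_*=4\log2$ for $p=4$.
For $\beta=1$, transposing all partitions shows that $\Ztop$ is even in $\ep$, so $F_n=0$ for odd $n$.
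At strong coupling, the series (\ref{eqn:qYM}) therefore satisfies
$$Z_N(0)\sim\exp\Big(\frac{F_0(Q_*,Q_*)}{\ep^2}+F_2(Q_*,Q_*)\Big)\sum_{m\in\bZ}e^{-\tau(0)m^2/2},$$
with $\tau(0)$ given by Proposition \ref{prop:Tau}.

\subsection{The resolved conifold}
For $p=1$ there is no strong coupling phase, and the all-order formula fails for every $T$.
Nevertheless, $F_0(Q,Q)$ continues analytically along the whole interval $0\leq Q<e^{T/2}$,
and its boundary value is the planar free energy of the gauge theory.

\end{document}
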